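\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\lm}{\Lambda}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\title{\sc The Isomorphism Problem for Group Algebras of Countable Torsion Abelian Groups over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a field $F$. Let $G$ and $H$ be torsion abelian groups. We first assume that they are countable, and give necessary and sufficient conditions for the group algebras $FG$ and $FH$ to be isomorphic. This extends the theorem of Perlis and Walker on finite groups and the theorem of Berman on primary groups. We then obtain the same classification for arbitrary direct sums of countable torsion groups. Over $\mQ$ the conditions amount to an explicit list of numerical invariants. Over a finite field we show that no countable list of Borel numerical invariants is complete, even for countable groups.
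\end{abstract}

\tableofcontents

\section{Introduction}
The isomorphism problem for commutative group algebras asks when two abelian groups have isomorphic group algebras over a given field. For finite groups of order prime to the characteristic it was solved by Perlis and Walker \cite{PW} in 1950, and for countable primary groups by Berman \cite{Be} in 1967. In this paper we solve it, over every field, for all countable torsion abelian groups and for all direct sums of such groups.

\subsection{Known cases}
Let $F$ be a field. Suppose that $G$ is a finite abelian group of order prime to the characteristic. Then $FG$ is a product of cyclotomic extensions of $F$, and Perlis and Walker computed how often each of them occurs. For an infinite torsion group, $FG$ is a union of such products, and the way in which the factors accumulate also matters.

Berman \cite{Be} found complete invariants when $G$ is a countable $p$-group. Uncountable primary groups were studied later by Berman, Mollov and Nachev, beginning with \cite{BM}. For groups which need not be primary, the problem was treated over algebraically closed fields by May \cite{May71}, and over the real numbers by Berman and Bogdan \cite{BB}. An account of the subject is in Karpilovsky \cite{Ka}.

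To our knowledge, the case of a countable torsion group over a general field has remained open. It does not reduce to the primary case, because one primary component can absorb invariants of another. Moreover, roots of unity of coprime orders may generate related extensions of $F$. Both effects are illustrated in section \ref{examples}.

All groups below are abelian and torsion. We write them additively, and $G_p$ denotes the $p$-component of $G$. Isomorphisms of algebras are $F$-linear. An isomorphism $\phi:FG\ra FH$ can always be made to preserve the augmentation $\epsilon$, by replacing $\phi(g)$ with $\epsilon(\phi(g))^{-1}\phi(g)$.

The component at the characteristic is dealt with by known results.

\begin{lemma}
Let $F$ have characteristic $p>0$, and let $G$ and $H$ be direct sums of countable groups. Then $FG\cong FH$ if and only if $G_p\cong H_p$ and $F[G/G_p]\cong F[H/H_p]$.
\label{modular}
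\end{lemma}
\noindent{\bf Proof:} We have $FG\cong FG_p\otimes_F F[G/G_p]$, so the condition is sufficient. The quotient of $FG$ by its nilradical is $F[G/G_p]$. The augmentation ideal of $F[G/G_p]$ is generated by idempotents, while $FG_p$ is local. Hence $FG_p$ is the quotient of $FG$ by the ideal generated by the idempotents of augmentation $0$. Thus $FG$ determines both tensor factors. By May \cite{May69}, the algebra $FG_p$ determines the Ulm invariants and the maximal divisible subgroup of $G_p$. By Kolettis \cite{Ko}, these classify the direct sums of countable $p$-groups. \qed

\subsection{The invariants}
We call a torsion abelian group \emph{tame} if it has no element of order equal to the characteristic of $F$. By lemma \ref{modular} we need only consider tame groups.

Let $P$ be the set of primes different from the characteristic, and let $\mu$ be the group of roots of unity in an algebraic closure of $F$. Put
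\[
\Omega=F(\mu), \hspace{1cm} \G=\Gal(\Omega/F)\subset \prod_{p\in P}\mZ_p^{\times}.
\]
By a \emph{cyclotomic field} we mean any field between $F$ and $\Omega$, of finite or infinite degree.

\begin{definition}
For a tame group $G$ and a cyclotomic field $K$, let $\nu_G(K)$ be the number of $\G$-orbits on $\Hom(G,K^{\times})$.
\end{definition}

\noindent This is the number of maximal ideals of $FG$ whose residue field embeds in $K$ over $F$. For finite $G$, the function $\nu_G$ carries the same information as the multiplicities of Perlis and Walker.

\begin{definition}
Let $\la=(p,j)$ with $p\in P$ and $1\leq j\leq\infty$. The \emph{layer} $L_{\la}(G)$ is given by
\[
L_{p,j}(G)=p^{j-1}G_p/p^jG_p \quad (j<\infty), \hspace{1cm} L_{p,\infty}(G)=\bigcap_{j<\infty}p^jG_p .
\]
Put $F_{\la}=F(\mu_{p^j})$. Let $\E(G)$ be the set of composita of finitely many of the fields $F_{\la}$ for which $L_{\la}(G)\neq0$. We include the empty compositum $F$.
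\end{definition}

\subsection{Statement of results}
\begin{theorem}
Let $F$ be any field, and let $G$ and $H$ be countable tame groups. Then $FG\cong FH$ if and only if the following conditions hold.

\smallskip
\noindent I1) $\nu_G(K)=\nu_H(K)$ for every cyclotomic field $K$.

\noindent I2) $\E(G)=\E(H)$.

\noindent I3) For every finite subgroup $E$ of $G$ there is a finite subgroup $E'$ of $H$ with $\E(H/E')\subset\E(G/E)$, and the same holds with $G$ and $H$ interchanged.
\label{main}
\end{theorem}

\noindent Section \ref{prelim} restates the problem in terms of a Boolean space with a field attached to each point. This way of representing algebras goes back to Arens and Kaplansky \cite{AK}. In section \ref{thin} we use I1) to identify the parts of the two spaces on which counting matters. In section \ref{proof} we extend this identification to the whole space by a back-and-forth argument. The form of that argument is Vaught's criterion for countable Boolean algebras (see \cite{Pi}), applied relative to a closed subset as in the extension theorem of Knaster and Reichbach \cite{KR}.

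In section \ref{larger} we pass to direct sums of countable groups of any cardinality (theorem \ref{sums}). In the last section we make the answer explicit over $\mQ$ (theorem \ref{rational}), and show that over a finite field I3) cannot be replaced by numerical conditions (theorem \ref{finite}). We do not treat mixed groups, or torsion groups which are not direct sums of countable groups.

\section{Algebraic and Topological Preliminaries}\label{prelim}
Until the end of section \ref{proof}, $G$ and $H$ are countable tame groups. Objects attached to $H$ carry a prime.

Put $X=X_G=\Hom(G,\mu)$, written additively. It is a metrisable profinite group, and $X=\prod_p X_p$ where $X_p$ is a $\mZ_p$-module. The group $\G$ acts on $X$ by scalar multiplication. For $\chi\in X$, let $F(\chi)$ be the field generated by its values, and define $o_p(\chi)\in\{0,1,\ldots,\infty\}$ by $\chi(G_p)=\mu_{p^{o_p(\chi)}}$. Thus $F(\chi)$ is the compositum of the fields $F(\mu_{p^{o_p(\chi)}})$. For a cyclotomic field $K$ we have the closed subgroup
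\[
X(K)=\Hom(G,K^{\times})=\{\chi\in X: F(\chi)\subset K\}.
\]

Let $Y=X/\G$. The field $F(\chi)$ depends only on the image $y$ of $\chi$ in $Y$, and we denote it by $F(y)$. The space $X(K)/\G$ is compact and metrisable. Hence $\nu_G(K)$ is finite, $\aleph_0$ or $2^{\aleph_0}$.

\subsection{Layers}
\begin{lemma}
(1) $X(K)\neq0$ if and only if $K$ contains $F_{\la}$ for some $\la$ with $L_{\la}(G)\neq0$.

\noindent (2) If $E$ is a finite subgroup of $G$, then $L_{\la}(G)\ra L_{\la}(G/E)$ is surjective with finite kernel.

\noindent (3) For each $p$ there is a finite subgroup $E$ of $G_p$ such that $L_{p,j}(G/E)=0$ whenever $L_{p,j}(G)$ is finite.
\label{layers}
\end{lemma}
\noindent{\bf Proof:} (1) If $L_{p,j}(G)\neq0$, there is a non-trivial character with values in $\mu_{p^j}$. Conversely, let $\chi\in X(K)$ with $o_p(\chi)=j\geq1$. If $j$ is finite, then $L_{p,j}(G)\neq0$. If $j=\infty$, then $K$ contains every $F_{p,i}$, and the non-zero group $G_p$ has a non-zero layer.

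(2) This is clear for finite $j$. For $j=\infty$, the finiteness of $E$ gives
\[
\bigcap_j(p^jG_p+E_p)=\Big(\bigcap_jp^jG_p\Big)+E_p .
\]

(3) Let $A$ be a $p$-group with $A/pA$ finite. Then $A=B+pA$ with $B$ finite, so $p^eA=p^{e+1}A$ for large $e$. Applying this to $A=p^{j-1}G_p$, we see that only finitely many of the layers $L_{p,j}(G)$ are finite and non-zero. Let $E$ be generated by representatives of their elements, and use (2). \qed

\subsection{Passage to the orbit space}
Fix finite subgroups $0=E_0\subset E_1\subset\cdots$ with union $G$. The open subgroups $X^{(n)}=X_{G/E_n}$ form a basis of neighbourhoods of $0$ in $X$. We say that a map $h$ \emph{preserves fields} if $F(h(y))=F(y)$ for all $y$.

\begin{lemma}
(1) If $FG\cong FH$, there is a $\G$-equivariant homeomorphism $X\ra X'$ taking $0$ to $0$.

\noindent (2) If there is a homeomorphism $Y\ra Y'$ which preserves fields, then $FG\cong FH$.
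\label{orbit}
\end{lemma}
\noindent{\bf Proof:} (1) The space $X$ is the set of $F$-algebra homomorphisms $FG\ra\Omega$, with the topology of pointwise convergence, and $0$ is the augmentation.

(2) By Galois descent, $FE_n$ is the algebra of $\G$-equivariant functions $X_{E_n}\ra\Omega$. Hence $FG$ is the algebra of locally constant $\G$-equivariant functions $X\ra\Omega$. It therefore suffices to construct an equivariant homeomorphism $X\ra X'$.

Every orbit in $X_{E_{n+1}}$ maps onto an orbit in $X_{E_n}$. So we can choose sets $S_n$ of orbit representatives in $X_{E_n}$ such that $S_{n+1}$ maps into $S_n$. As $\G$ is compact, the closed set $S=\varprojlim S_n$ meets every orbit in $X$ exactly once. Thus $S\ra Y$ is a homeomorphism.

We obtain a homeomorphism $h:S\ra S'$ which preserves fields. The stabiliser of $s$ is $\Gal(\Omega/F(s))$, so $\gamma s\mapsto\gamma h(s)$ is a well defined equivariant bijection $X\ra X'$. It is a homeomorphism because $\G\times S\ra X$ and $\G\times S'\ra X'$ are quotient maps. \qed

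\subsection{Cells and their labels}
Let $C$ be a coset of $X^{(n)}$. It is the product of its $p$-components $C_p$, and $C_p=X_p$ when $p\nmid|E_n|$. So we can choose $\chi_C\in C$ which minimises all the $o_p$ at once. We put $F(C)=F(\chi_C)$.

For $\chi\in X^{(n)}$, the number $o_p(\chi_C+\chi)$ is the maximum of $o_p(\chi_C)$ and $o_p(\chi)$. This is automatic when the two numbers differ, and it follows from minimality when they are equal. Therefore
\begin{equation}
F(\chi_C+\chi)=F(C)F(\chi) \hspace{1cm} (\chi\in X^{(n)}).
\label{translate}
\end{equation}

\begin{definition}
A \emph{cell of level} $n$ is the image $W$ in $Y$ of a coset $C$ of $X^{(n)}$. Its \emph{label} is $F(W)=F(C)$, the smallest of the fields $F(y)$ with $y\in W$.
\end{definition}

\noindent The cells of level $n$ form a finite partition of $Y$ into clopen sets. Every clopen set is a union of cells of level $n$ for all large $n$. If $\chi\in C$, then $F(C)$ contains $\chi(E_n)$. Hence
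\begin{equation}
F(y)=\bigcup_{W\ni y}F(W),
\label{union}
\end{equation}
where $W$ runs through the cells containing $y$.

\begin{definition}
A point $y\in Y$ is \emph{minimal} if $F(y)\subset F(z)$ for all $z$ near $y$. For an open subset $U$ of $Y$, let $\E(U)$ be the set of fields of the minimal points in $U$.
\end{definition}

\noindent A point of a cell $W$ with field $F(W)$ is minimal. Conversely, all small cells around a minimal point $y$ have label $F(y)$. So $\E(U)$ is also the set of labels of the cells contained in $U$.

If $\mathcal{A}$ and $\mathcal{B}$ are sets of fields, $\mathcal{AB}$ denotes the set of composita $KK'$ with $K\in\mathcal{A}$ and $K'\in\mathcal{B}$. Put $\E_n=\E(G/E_n)$. For $m\geq n$, let $\lm_{n,m}$ be the finite set of fields $F(D)$, where $D$ runs through the cosets of $X^{(m)}$ in $X^{(n)}$.

\begin{lemma}
Let $W$ be a cell of level $n$, and let $m\geq n$.

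\noindent (1) The set $\lm_{n,m}$ is closed under composita, and the labels of the cells of level $m$ in $W$ form the set $F(W)\lm_{n,m}$.

\noindent (2) $\E(X^{(n)}/\G)=\E_n$.

\noindent (3) $\E(W)=F(W)\E_n$ and $\E_n=\lm_{n,m}\E_m$.
\label{cells}
\end{lemma}
\noindent{\bf Proof:} (1) Let $D$ and $\tilde{D}$ be cosets of $X^{(m)}$ in $X^{(n)}$. For each $p$, choose whichever of $D_p$ and $\tilde{D}_p$ has the larger minimum of $o_p$. The product of these choices is a coset with field $F(D)F(\tilde{D})$. The second assertion follows from (\ref{translate}).

(2) Replacing $G$ by $G/E_n$, we may take $n=0$. Let $C$ be the set of extensions to $G$ of a character $\psi$ of $E_m$. For finite $j$, the $p$-part of $\psi$ extends to a character of $G_p$ with values in $\mu_{p^j}$ if and only if it is trivial on $E_m\cap p^jG_p$. So if $o_p(\chi_C)=j$ with $1\leq j<\infty$, then $p^{j-1}G_p\neq p^jG_p$. If $o_p(\chi_C)=\infty$, then the finite group $E_m$ meets every $p^jG_p$ non-trivially, and so $L_{p,\infty}(G)\neq0$. Thus $F(C)\in\E(G)$.

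Conversely, let $g$ represent a non-zero element of $L_{p,j}(G)$, where $j\leq\infty$. There is a character $\chi$ with values in $\mu_{p^j}$ which is non-trivial on $g$. Every character which is non-trivial on $g$ has $o_p\geq j$. So $\chi$ gives a minimal point with field $F_{p,j}$, and $F_{p,j}\in\lm_{0,m}$ for all large $m$. By (1), every finite compositum of such fields is a label.

(3) The first equality follows from (1) and (2). The second follows on writing $X^{(n)}/\G$ as a union of cells of level $m$. \qed

\begin{corollary}
If $FG\cong FH$, then I1), I2) and I3) hold.
\label{necessary}
\end{corollary}
\noindent{\bf Proof:} The homeomorphism of lemma \ref{orbit}(1) preserves stabilisers, and so it preserves fields and minimal points. This gives I1). Any finite subgroup $E$ can be taken as $E_1$, so lemma \ref{cells}(2) gives $\E(G/E)=\E(X_{G/E}/\G)$. Taking $E=0$ we get I2). The image of $X_{G/E}$ is a neighbourhood of $0$, so it contains some $X_{H/E'}$. This and the symmetric statement give I3). \qed \\

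\noindent The same description shows that $\E(G/E)$ decreases as $E$ grows. So I3) says that every $\E_n$ contains some $\E'_m$, and every $\E'_m$ contains some $\E_n$.

\section{Thin Fields}\label{thin}
\begin{definition}
A cyclotomic field $K$ is \emph{thin} for $G$ if $\nu_G(K)\leq\aleph_0$.
\end{definition}

\noindent A subfield of a thin field is thin. We show that I1) controls the points with thin field, and that a cell whose label is not thin can be cut in two without losing any label.

\subsection{The characters with values in a thin field}
\begin{lemma}
Let $V$ be an open subgroup of $X(K)$ with $V_p=0$ for almost all $p$. Suppose that $\chi+V\subset\G\chi$ for some $\chi\in X$. Then there are a finite group $B$ and a finite set $S$ of primes such that
\begin{equation}
X(K)\cong B\times\prod_{p\in S}\mZ_p, \ \text{ and $\G$ has open image in } \prod_{p\in S}\mZ_p^{\times}.
\label{shape}
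\end{equation}
In particular, $K$ is thin.
\label{openorbit}
\end{lemma}
\noindent{\bf Proof:} We have $V_p\subset\mZ_p\chi_p$, so each $V_p$ is a cyclic $\mZ_p$-module. As $V$ has finite index, $X(K)$ has the stated form, where $S$ is the set of $p$ for which $V_p$ is infinite. For $p\in S$, the element $\chi_p$ has infinite order and $V_p=p^{a_p}\mZ_p\chi_p$ for some $a_p$. The hypothesis then shows that the image of $\G$ contains $\prod_{p\in S}(1+p^{a_p}\mZ_p)$. An open subgroup of $\prod_{p\in S}\mZ_p^{\times}$ has countably many orbits on $\prod_{p\in S}\mZ_p$. Hence $K$ is thin. \qed

\begin{corollary}
The field $K$ is thin if and only if (\ref{shape}) holds for some finite $B$ and $S$.
\label{thinshape}
\end{corollary}
\noindent{\bf Proof:} We have just seen that (\ref{shape}) implies that $K$ is thin. Let $K$ be thin. By Baire's theorem, some orbit in $X(K)$ has an interior point $\chi$. So $\chi+V\subset\G\chi$ for an open subgroup $V$ of $X(K)$. For almost all $p$ we have $V_p=X(K)_p$, and this group contains $-\chi_p$. For such $p$ we get $0\in\mZ_p^{\times}\chi_p$, so $\chi_p=0$ and $V_p=0$. Now apply the lemma. \qed \\

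\noindent Let $T$ be the closure in $Y$ of the set of points whose field is thin.

\begin{proposition}
If I1) holds, there is a homeomorphism $h:T\ra T'$ which preserves fields.
\label{thinpart}
\end{proposition}
\noindent{\bf Proof:} The groups $G$ and $H$ have the same thin fields. We may assume that $F$ is thin, since otherwise $T$ and $T'$ are empty. Fix $p$. The subgroups $X(K)_p$ with $K$ thin form a chain. Let $N_p$ be the closure of their union. We shall show that $N_p$ and $N'_p$ are isomorphic $\G$-spaces.

Suppose first that $K=F(\mu_{p^{\infty}})$ is thin. By corollary \ref{thinshape}, $N_p=X_p\cong B_p\times\mZ_p^{\delta}$ with $B_p$ finite and $\delta\in\{0,1\}$. The group $\G$ acts on $X(K)$ through $\Gal(K/F)\subset\mZ_p^{\times}$, and this group cannot have open image in $\mZ_{\ell}^{\times}$ for a prime $\ell\neq p$. So $S\subset\{p\}$ in (\ref{shape}). Hence $\delta=1$ if and only if $\nu_G(K)$ is infinite, and $\delta$ is the same for $G$ and $H$.

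Suppose next that $F(\mu_{p^{\infty}})$ is not thin. Then $X(K)_p$ is a torsion group for every thin $K$. If $N_p\neq0$, some thin field contains $\mu_p$, so $X_p$ has only finitely many elements of order $p$. The torsion subgroup of $X_p$ is then a residually finite $p$-group of finite rank, and so it is finite. Thus $N_p$ is finite, and likewise $N'_p$. In this case we put $B_p=N_p$ and $\delta=0$.

It remains to compare the finite $\G$-sets $B_p$ and $B'_p$. Let $p^j$ be the larger of their exponents, and put $K_0=F(\mu_{p^j})$. In both cases $K_0$ is thin. As $K_0$ has finite degree, the compact group $X(K_0)$ is countable, hence finite. It follows that $B_p=X(K_0)_p$, and similarly $B'_p=X'(K_0)_p$.

For $K\subset K_0$, let $a(K)$ be the number of points of $Y$ with field $K$. Then
\[
\nu_G(K)=\sum_{K_1\subset K}a(K_1), \hspace{1cm} |X(K)|=\sum_{K_1\subset K}a(K_1)[K_1:F].
\]
So I1) gives $|X(K)|=|X'(K)|$. The number of points of $B_p$ fixed by $\Gal(K_0/K)$ is the $p$-part of $|X(K)|$. A finite set with an action of a finite group is determined by the numbers of fixed points of the subgroups. Hence $B_p\cong B'_p$ as $\G$-sets.

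Taking the product over $p$, we get an equivariant homeomorphism $\prod_pN_p\ra\prod_pN'_p$. It preserves fields, and the two closed subgroups contain all characters with thin field. Passing to orbit spaces and restricting to $T$ gives $h$. \qed

\subsection{Splitting a cell}
\begin{proposition}
Let $W$ be a cell whose label $K$ is not thin. Then $W$ is the disjoint union of two clopen sets $W_1$ and $W_2$ with $\E(W_1)=\E(W_2)=\E(W)$.
\label{split}
\end{proposition}
\noindent{\bf Proof:} Let $W$ be the image of a coset $C$ of $X^{(n)}$. Put $V=X^{(n)}\cap X(K)$. Let $\mathcal{A}$ be the group of maps
\[
\chi\mapsto u\chi+v, \hspace{1cm} u\in\prod_{p\in P,\ p\nmid|E_n|}\mZ_p^{\times}, \quad v\in V,
\]
where $u$ acts trivially on the remaining components. These maps preserve $C$, and they permute the cosets of $X^{(m)}$ for every $m$.

They also preserve fields on $C$. Indeed $F(u\chi)=F(\chi)$, and for $\chi\in C$ we have $F(\chi+v)\subset F(\chi)K=F(\chi)$. Equality follows on using $-v$.

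For $m\geq n$ put
\[
C_m=\{\chi\in C:\mathcal{A}\chi\subset\G\chi+X^{(m)}\}.
\]
This is a union of cosets of $X^{(m)}$, and $C_{m+1}\subset C_m$. We claim that some $C_m$ is empty.

If not, compactness gives $\chi\in C$ with $\mathcal{A}\chi\subset\G\chi$. Let $S_0$ be the set of primes $p\nmid2|E_n|$ with $V_p\neq0$. For $p\in S_0$ we have $\mu_p\subset K$, and $\chi_p\neq0$ because $V_p\subset\mZ_p\chi_p$. Since $u\chi\in\G\chi$ for every $u$ as above, the natural map
\[
\Gal(K/F)\ra\prod_{p\in S_0}\mF_p^{\times}
\]
is surjective. On the other hand, the label $K$ lies in the compositum of the fields $F(\mu_{\ell^{\infty}})$ with $\ell$ dividing $|E_n|$. So $\Gal(K/F)$ is topologically finitely generated. It maps onto $(\mZ/2)^{S_0}$, and therefore $S_0$ is finite. Now lemma \ref{openorbit} shows that $K$ is thin. This contradiction proves the claim.

Take $m$ with $C_m$ empty. Then every label of a cell of level $m$ in $W$ is carried by at least two such cells. Distribute these cells between $W_1$ and $W_2$ so that every label occurs on both sides. The result follows from lemma \ref{cells}(3). \qed

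\section{Proof of the Classification}\label{proof}
We now assume I1), I2) and I3), and fix $h:T\ra T'$ as in proposition \ref{thinpart}.

\begin{lemma}
A cell meets $T$ if and only if its label is thin. A point $y$ with thin field is minimal in $Y$ if and only if $h(y)$ is minimal in $Y'$.
\label{thinminimal}
\end{lemma}
\noindent{\bf Proof:} A cell is open, so it meets $T$ if and only if it contains a point with thin field. This happens if and only if its smallest field is thin. A point $y$ is minimal if and only if some neighbourhood of $y$ contains no point whose field is a proper subfield of $F(y)$. When $F(y)$ is thin, all points with such a field lie in $T$. So the condition can be tested inside $T$. \qed

\begin{definition}
Clopen sets $U\subset Y$ and $U'\subset Y'$ are \emph{matched} if
\[
h(U\cap T)=U'\cap T' \hspace{0.5cm}\text{and}\hspace{0.5cm} \E(U)=\E(U').
\]
\end{definition}

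\noindent By I2), the spaces $Y$ and $Y'$ are matched. A non-empty set is never matched with the empty set.

\begin{proposition}
Let $U$ and $U'$ be matched, and let $U=U_1\sqcup U_2$ with each $U_i$ clopen. Then $U'=U'_1\sqcup U'_2$ with $U'_i$ matched with $U_i$ for $i=1,2$.
\label{forth}
\end{proposition}
\noindent{\bf Proof:} Put $T'_i=h(U_i\cap T)$. These are disjoint closed sets with union $U'\cap T'$. We first choose a level at which to cut $U'$.

Choose $n$ such that $U_1$ and $U_2$ are unions of cells of level $n$. Lemma \ref{cells}(3) gives $\E(U_i)\E_n=\E(U_i)$. By I3) we can choose $a$ such that
\begin{itemize}
\item $\E'_a\subset\E_n$,
\item $U'$ is a union of cells of level $a$, and
\item no cell of level $a$ meets both $T'_1$ and $T'_2$.
\end{itemize}
Using I3) again, choose $l\geq n$ with $\E_l\subset\E'_a$. Let $\lm_i$ be the finite set of labels of the cells of level $l$ in $U_i$. Then
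\[
\E(U_i)=\lm_i\E_l\subset\lm_i\E'_a\subset\E(U_i)\E_n=\E(U_i),
\]
so $\E(U_i)=\lm_i\E'_a$.

For each $K\in\lm_i$ choose a minimal point $y'_{i,K}\in U'$ with field $K$. This is possible because $\E(U)=\E(U')$. If $K$ is thin, lemma \ref{thinminimal} allows us to choose the point in $T'_i$, and we do so. Choose $b\geq a$ such that the cell of level $b$ around each $y'_{i,K}$ has label $K$. By lemma \ref{cells}(3),
\begin{equation}
\E(U_i)=\lm_i\,\lm'_{a,b}\,\E'_b .
\label{generators}
\end{equation}
Let $K\in\lm_i$ and $K'\in\lm'_{a,b}$. By lemma \ref{cells}(1), the cell of level $a$ around $y'_{i,K}$ contains a cell of level $b$ with label $KK'$. We denote such a cell by $W_{i,K,K'}$.

We now distribute the cells $W$ of level $b$ in $U'$.

Suppose that $F(W)$ is thin. Then $W$ meets exactly one $T'_i$, and we put $W$ in $U'_i$. A point of $W$ with field $F(W)$ is minimal and lies in $T'_i$. So $F(W)\in\E(U_i)$ by lemma \ref{thinminimal}.

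Suppose that $F(W)$ is not thin. Then $W$ is disjoint from $T'$, and $F(W)$ lies in $\E(U')=\E(U_1)\cup\E(U_2)$. If it lies in only one $\E(U_i)$, we put $W$ in $U'_i$. If it lies in both, we split $W$ by proposition \ref{split} and put one half on each side.

By construction $U'_i\cap T'=T'_i$, and
\[
\E(U'_i)\subset\E(U_i)\E'_b=\E(U_i).
\]
For the reverse inclusion, consider $W=W_{i,K,K'}$. Its label $KK'$ lies in $\E(U_i)$ by (\ref{generators}). If the label is not thin, then $U'_i$ contains $W$ or one of its halves. If the label is thin, then so is $K$. In that case the cell of level $a$ containing $W$ meets $T'_i$, so it misses $T'_{3-i}$, and hence $W\subset U'_i$. In both cases $\E(U'_i)$ contains $\E(W)=KK'\E'_b$. By (\ref{generators}) it contains $\E(U_i)$. \qed \\

\noindent{\bf Proof of theorem \ref{main}:} Necessity is corollary \ref{necessary}. For sufficiency, note that proposition \ref{forth} also holds with $G$ and $H$ interchanged. Each of $Y$ and $Y'$ has countably many clopen subsets. Start from the matched pair $(Y,Y')$, and cut alternately along the clopen subsets of $Y$ and of $Y'$, applying the proposition to each piece.

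We obtain sequences of successively finer clopen partitions of $Y$ and $Y'$, with compatible bijections under which corresponding pieces are matched. Every clopen set is eventually a union of pieces. So there is a homeomorphism $\phi:Y\ra Y'$ which takes each piece to its partner.

Let $y\in Y$, and let $U_s$ be the piece containing $y$ at the $s$th stage. The sets $U_s$ form a basis of neighbourhoods of $y$. Every $F(z)$ with $z\in U_s$ contains a member of $\E(U_s)$, so the intersection of the fields in $\E(U_s)$ is $\bigcap_{z\in U_s}F(z)$. By (\ref{union}),
\[
F(y)=\bigcup_s\ \bigcap_{K\in\E(U_s)}K .
\]
The same formula holds at $\phi(y)$, and $\E(U_s)=\E(\phi(U_s))$. Thus $\phi$ preserves fields, and lemma \ref{orbit}(2) gives $FG\cong FH$. \qed

\section{Groups of Larger Cardinality}\label{larger}
We begin with a consequence of theorem \ref{main}. Let $A=\bigoplus_iA_i$ be a countable tame group with a given decomposition. We call $\la$ \emph{ample} if $L_{\la}(A_i)\neq0$ for infinitely many $i$.

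\begin{lemma}
Let $C$ be a countable tame group. Suppose that, whenever $L_{\la}(C)\neq0$, the field $F_{\la}$ is the compositum of a non-empty finite family of fields $F_{\la'}$ with $\la'$ ample. Then $F[A\oplus C]\cong FA$.
\label{absorb}
\end{lemma}
\noindent{\bf Proof:} An ample layer of $A$ is infinite. So lemma \ref{layers}(2) gives $\E(A/E\oplus C/\tilde{E})=\E(A/E)$ for all finite subgroups $E\subset A$ and $\tilde{E}\subset C$. This proves I2) and I3).

Suppose that $K$ contains $F_{p,j}$ with $(p,j)$ ample. Then $X_A(K)_p$ is a product of infinitely many non-zero groups. By corollary \ref{thinshape}, $K$ is thin for neither $A$ nor $A\oplus C$. For all other $K$ we have $X_C(K)=0$, by lemma \ref{layers}(1). This proves I1). \qed \\

\noindent Now let $G=\bigoplus_{i\in I}G_i$, where the $G_i$ are countable and tame. For $J\subset I$ put $G_J=\bigoplus_{i\in J}G_i$, and put
\[
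I_{\la}=\{i\in I:L_{\la}(G_i)\neq0\}.
\]
For an infinite cardinal $\kappa$, we have $|L_{\la}(G)|>\kappa$ if and only if $|I_{\la}|>\kappa$.

\begin{definition}
A \emph{core} of $G$ is a summand $G_J$, where $J$ is countable, contains every countable $I_{\la}$, and contains infinitely many elements of every other $I_{\la}$.

For an infinite cardinal $\kappa$, let $\E^{\kappa}(G)$ be the set of composita of non-empty finite families of fields $F_{\la}$ with $|L_{\la}(G)|>\kappa$.
\end{definition}

\noindent Cores exist because there are only countably many $\la$. By lemma \ref{absorb}, enlarging a core does not change its group algebra up to isomorphism. So all cores have isomorphic group algebras.

\begin{theorem}
Let $G$ and $H$ be direct sums of countable tame groups, with cores $G^0$ and $H^0$. Then $FG\cong FH$ if and only if $G^0$ and $H^0$ satisfy I1), I2) and I3), and $\E^{\kappa}(G)=\E^{\kappa}(H)$ for every infinite cardinal $\kappa$.
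\label{sums}
\end{theorem}
\noindent{\bf Proof:} Write $H=\bigoplus_{i\in I'}H_i$. Let $\phi:FG\ra FH$ be an isomorphism which preserves the augmentation. Take subsets $J\subset I$ and $J'\subset I'$ of cardinality at most $\kappa$. By adjoining supports alternately, countably many times, we can enlarge them to sets of cardinality at most $\kappa$ with $\phi(FG_J)=FH_{J'}$. For $\kappa=\aleph_0$ this shows that $FG^0\cong FH^0$.

For general $\kappa$, arrange that $J$ contains every $I_{\la}$ of cardinality at most $\kappa$, and likewise for $J'$. Then $\phi$ induces an isomorphism $F[G/G_J]\cong F[H/H_{J'}]$. Let $A$ and $A'$ be cores of these two quotients. By what we have just shown, $FA\cong FA'$. We have $L_{\la}(A)\neq0$ if and only if $|L_{\la}(G)|>\kappa$. Hence $\E(A)=\E^{\kappa}(G)\cup\{F\}$. By lemma \ref{layers}(1), $F\in\E^{\kappa}(G)$ if and only if $\nu_A(F)>1$. So theorem \ref{main} gives $\E^{\kappa}(G)=\E^{\kappa}(H)$.

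Conversely, assume the conditions. Then $FG^0\cong FH^0$ by theorem \ref{main}. Removing the cores does not change the sets $\E^{\kappa}$. So we may assume that all non-zero layers of $G$ and $H$ are uncountable. By symmetry it is enough to prove that $F[G\oplus H]\cong FG$.

Write each non-empty $I'_{\la}$ as a countable union of sets $D$ whose cardinalities have uncountable cofinality. For such a set $D$, we have $F_{\la}\in\E^{\kappa}(G)$ for all infinite $\kappa<|D|$. There are only countably many finite families of layers. So there is a non-empty finite family $\Phi_{\la,D}$, whose fields have compositum $F_{\la}$, such that $|I_{\la'}|\geq|D|$ for all $\la'\in\Phi_{\la,D}$.

There are countably many triples $t=(\la,D,\la')$ with $\la'\in\Phi_{\la,D}$. Choose sets $J_t\subset I_{\la'}$ with $|J_t|=|D|$. We can shrink them to be pairwise disjoint without changing their cardinalities. To do so, first remove from each one all those of smaller cardinality; this is harmless by the condition on cofinalities. Then treat those of a given cardinality by choosing new elements from each in turn, transfinitely.

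Partition $J_t$ into countably infinite sets $J_{t,i}$, indexed by $i\in D$. For $i\in I'$, let $A_i$ be the sum of the groups $G_j$ with $j$ in some $J_{t,i}$. The $A_i$ are countable, and they involve disjoint sets of indices. Lemma \ref{absorb} gives $F[A_i\oplus H_i]\cong FA_i$. Take the tensor product of these isomorphisms, together with the identity on the unused summands of $G$. This gives $F[G\oplus H]\cong FG$. \qed

\section{Examples}\label{examples}
\subsection{The rational field}
We say that two groups have the same \emph{size type} if both are zero, or both are finite and non-zero, or both are infinite.

\begin{theorem}
Let $G$ and $H$ be countable torsion abelian groups. Then $\mQ G\cong\mQ H$ if and only if the following two conditions hold.

\smallskip
\noindent (a) For every $\la\neq(2,1)$, the layers $L_{\la}(G)$ and $L_{\la}(H)$ have the same size type.

\noindent (b) Either $G/2G$ and $H/2H$ are both infinite, or they are both finite and every prime $p$ satisfies one of the following:
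\begin{itemize}
\item[(i)] $G_p\cong H_p$;
\item[(ii)] $G/pG$ and $H/pH$ are both infinite;
\item[(iii)] $G_p\cong B\oplus D$ and $H_p\cong B\oplus D'$, where $B$ is finite and $D$ and $D'$ are divisible of rank at least $2$.
\end{itemize}
\label{rational}
\end{theorem}
\noindent{\bf Proof:} We have $F_{2,1}=\mQ$. Any other $F_{\la}$ is a finite compositum of fields $F_{\la'}$ only if $\la$ occurs among the $\la'$. So I2) says that $G$ and $H$ have the same non-zero layers, apart from $(2,1)$.

By lemma \ref{layers}, for $\la\neq(2,1)$ the field $F_{\la}$ lies in every $\E(G/E)$ if and only if $L_{\la}(G)$ is infinite. Hence I2) and I3) imply (a). Conversely, assume (a), and let $E\subset G$ be finite. Choose a finite $E'\subset H$ which kills the finite layers of $H$ at the primes dividing $|E|$. Then $\E(H/E')\subset\E(G/E)$. Thus (a) is equivalent to I2) and I3) together.

We show that (b) is equivalent to I1). If $G/2G$ is infinite, then no field is thin for $G$, and I1) says just that $H/2H$ is infinite. So assume that both groups are finite.

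Suppose that I1) holds and that $G/pG$ is finite. Then $G_p=B\oplus D$ with $B$ finite and $D$ divisible. For finite $j$, the field $K=\mQ(\mu_{p^j})$ is thin. As in the proof of proposition \ref{thinpart}, I1) gives $|X(K)|=|X'(K)|$. Taking $p$-parts, we get $|G/p^jG|=|H/p^jH|$ for all $j$. So $H_p\cong B\oplus D'$ with $D'$ divisible. By corollary \ref{thinshape}, $\nu_G(\mQ(\mu_{p^{\infty}}))$ is finite, $\aleph_0$ or $2^{\aleph_0}$ according as $D$ has rank $0$, $1$ or at least $2$. The same argument applies if $H/pH$ is finite. This proves (b).

Now suppose that (b) holds, and let $K$ be cyclotomic. If $K$ contains $\mu_p$ for some $p$ as in (ii), or $\mu_{p^{\infty}}$ for some $p$ as in (iii), then $K$ is thin for neither group. Otherwise $X(K)_p\cong X'(K)_p$ as $\mZ_p$-modules for every $p$. In both cases $\nu_G(K)=\nu_H(K)$. \qed

\begin{remark}
Let $A$ be a countably infinite elementary abelian $2$-group. Then
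\[
\mQ[A\oplus\mZ/3]\cong\mQ[A\oplus(\mZ/3)^2],
\]
although the $3$-components have non-isomorphic group algebras. The groups $A$ and $A\oplus\mZ/3$ satisfy I1) and I3), but not I2). The groups $\mQ_p/\mZ_p$ and $(\mQ_p/\mZ_p)^2$ satisfy I2) and I3), and they fail I1) only at fields of infinite degree.
\end{remark}

\subsection{Finite fields}
Let $F=\mF_q$. By Zsigmondy's theorem \cite{Zs}, for every $n>6$ there is a prime $r_n$ modulo which $q$ has order $n$. Thus $F(\mu_{r_n})=\mF_{q^n}$. Let $\Pi$ be the set of primes greater than $7$. For $S\subset\Pi$ put
\[
G(S)=\mZ/r_7\ \oplus\ \bigoplus_{\ell\in\Pi}(\mZ/r_{\ell})^{(\aleph_0)}\ \oplus\ \bigoplus_{\ell\in S}\mZ/r_{7\ell}.
\]

\begin{theorem}
Any two of the groups $G(S)$ satisfy I1) and I2). We have $FG(S)\cong FG(S')$ if and only if $S$ and $S'$ differ by a finite set.
\label{finite}
\end{theorem}
\noindent{\bf Proof:} If $K$ contains $\mF_{q^{\ell}}$ for some $\ell\in\Pi$, then $K$ is not thin. Otherwise $X(K)=\Hom(\mZ/r_7,K^{\times})$. So I1) holds. The set $\E(G(S))$ consists of the fields $\mF_{q^d}$, where $d$ is a product of distinct primes in $\Pi\cup\{7\}$. So I2) holds.

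Suppose that $S'\setminus S$ is finite, and let $E\subset G(S)$ be finite. Let $E'\subset G(S')$ be the sum of $\mZ/r_7$ and of those summands $\mZ/r_{7\ell}$ for which $\ell\notin S$ or $r_{7\ell}$ divides $|E|$. Every non-zero layer of $G(S')/E'$ is also non-zero for $G(S)/E$. Hence $\E(G(S')/E')\subset\E(G(S)/E)$.

Suppose instead that $S'\setminus S$ is infinite, and take $E=\mZ/r_7$. The set $\E(G(S)/E)$ contains no field $\mF_{q^{7\ell}}$ with $\ell\in\Pi\setminus S$. But $\E(G(S')/E')$ contains such a field for every finite $E'$. So I3) holds if and only if both $S'\setminus S$ and $S\setminus S'$ are finite. \qed

\begin{corollary}
Over a finite field, the group algebras of countable torsion abelian groups are not classified by any countable list of numerical invariants which are Borel functions of the multiplication table of the group.
\end{corollary}
\noindent{\bf Proof:} Such a list would give a Borel map $f$ from the power set of $\Pi$ to a standard Borel space, with $f(S)=f(S')$ if and only if $S$ and $S'$ differ by a finite set. By Kolmogorov's zero-one law, $f$ would be constant almost everywhere for the coin-tossing measure. This is impossible, because its fibres are countable. \qed

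\end{document}
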